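\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dq}{A/^{\mathbb{L}}\kern-2pt AeA}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak{m}}
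\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\tilde\Gamma}

\title{Finite determinacy of the derived quotient and singular threefold flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Booth proved that the derived quotient of a noncommutative partial resolution recovers an isolated hypersurface singularity. We show that a finite-dimensional truncation already does so: if the singularity has Tjurina number $\tau$, then the $(\tau+1)$-jet of the derived quotient suffices, and the $\tau$-jet in general does not. For Gorenstein terminal threefold flops we obtain sharp bounds that depend only on the singularities of the flopping threefold. The smooth case is the Donovan--Wemyss conjecture.
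\end{abstract}

\section{Introduction}
Let $R$ be a complete local isolated hypersurface singularity over an algebraically closed field $k$ of characteristic zero, and let $M$ be a non-projective maximal Cohen--Macaulay (MCM) $R$-module. The partial resolution $A=\End_R(R\oplus M)$ contains the idempotent $e=\id_R$, and we write $Q(M)=\dq$ for the derived quotient of Braun--Chuang--Lazarev \cite{bcl}. Booth \cite[Theorem B]{booth18} deduced from a theorem of Hua and Keller \cite{hk} that the dga $Q(M)$ recovers $R$ once the dimension is fixed. His original statement carried generation and finiteness hypotheses, which he removed in \cite{booth21}.

The dga $Q(M)$ has cohomology in infinitely many degrees, and the recovery theorem uses all of them. In this paper we determine how much of $Q(M)$ is needed.

\subsection{Jets of the derived quotient}
The \textbf{$j$-jet} of $Q=Q(M)$ is its truncation $J^jQ$ to cohomological degrees greater than $-2j$. It has finite-dimensional total cohomology. The name reflects the fact that $Q$ has a model with a central periodicity element $\eta$ of degree $-2$, for which $J^jQ=Q/\eta^j$.

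\begin{thma}[\ref{main}, \ref{sharpA}]
Let $R$ and $R'$ be isolated hypersurface singularities of the same dimension, and let $M$ and $M'$ be non-projective MCM modules over them. Let $\tau$ be the Tjurina number of $R$. If the dgas $J^{\tau+1}Q(M)$ and $J^{\tau+1}Q(M')$ are quasi-isomorphic, then $R\cong R'$.

For every $\tau\geq1$, and in every even dimension, this becomes false if $\tau+1$ is replaced by $\tau$.
\end{thma}

The bound does not depend on $M$, $M'$ or $R'$, and the quasi-isomorphism is only required to be $k$-linear. It is the same as the classical bound for the determinacy of the equation of $R$ \cite[\S I.2.2]{gls}. For complicated singularities much less is needed (\ref{milnor}). In odd dimensions we show only that the best uniform bound lies between $\tau-1$ and $\tau+1$. In the case of threefold flops we can be exact.

\subsection{Application: singular flops}
Let $X\to\spec R$ be a flopping contraction, where $X$ is a Gorenstein terminal threefold and $R$ is complete local. Van den Bergh's tilting bundle \cite{vdb} gives a partial resolution of $R$. Its derived quotient $Q_X$ is the derived contraction algebra, and $J^1Q_X\simeq H^0(Q_X)$ is the contraction algebra. Donovan and Wemyss \cite{dw} conjectured that the contraction algebra classifies smooth flops. This was proved by Jasso, Keller and Muro \cite{jkm}, and again by Karmazyn, Lepri and Wemyss \cite{klw}. For singular $X$ the contraction algebra is not enough, whereas $Q_X$ is \cite{booth21}. Wemyss \cite[\S1.9]{wemyss} asks for the minimal amount of information that classifies in the singular case.

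Let $t(X)$ be the largest Loewy length of the Tjurina algebra of a point of $X$. Thus $t(X)=0$ exactly when $X$ is smooth, and $t(X)$ is at most the largest Tjurina number of a point of $X$.

\begin{thmb}[\ref{flops}, \ref{sharpB}]
Let $X\to\spec R$ and $X'\to\spec R'$ be flopping contractions of Gorenstein terminal threefolds, with $t(X)\leq t$. Suppose that one of the following holds:
\begin{enumerate}
\item $t(X')\leq t$ and $J^{t+1}Q_X\simeq J^{t+1}Q_{X'}$.
\item $J^{t+2}Q_X\simeq J^{t+2}Q_{X'}$.
\end{enumerate}
Then $Q_X\simeq Q_{X'}$ and $R\cong R'$. Both bounds are optimal for every $t\geq0$.
\end{thmb}

This answers Wemyss's question as far as jets of $Q_X$ are concerned. The case $t=0$ of (1) is the known statement that smooth flops with isomorphic contraction algebras have isomorphic bases. We do not use that statement in the proof.

\subsection{Method and earlier work}
We attach to a dga a number, its lag, which measures how quickly Hochschild classes die along the Postnikov tower. We prove that a periodic dga of lag $L$ is determined by its truncation to degrees above $-L-3$ (\ref{det}). The proof is an orbit argument modelled on Mather's lemma \cite{mather}. Theorems A and B then come from two estimates of the lag, together with Booth's recovery theorem.

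The closest earlier results are the uniqueness theorems of \cite{jkm,klw} for smooth flops, and To\"en's theorem \cite{toen} that a smooth and proper dga is determined by finitely many $A_\infty$ operations. Our dgas are not proper and are usually not smooth. As in \cite{jkm}, we use an Euler derivation to handle Hochschild cochains that are not linear over $\eta$. We also use the device of splitting an object off its Koszul complex on elements of the Tjurina ideal, which appears in the work of Ballard, Favero and Katzarkov on generation time \cite{bfk}.

\subsection{Notation and conventions}
Complexes are cochain complexes, and unadorned tensor products are over $k$. We write $B^{\leq a}$ for the good truncation of a complex $B$, and put $B^{[a',a]}=B^{\leq a}/B^{\leq a'-1}$. For a dga $Q$ in nonpositive degrees put
$$Q_{(n)}=Q/Q^{\leq -n},\qquad J^jQ=Q_{(2j)}.$$
The symbol $\simeq$ between dgas means quasi-isomorphism over $k$. Hochschild cochains $C^*$ and cohomology $HH^*$ are always taken over $k$.

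A hypersurface singularity is a ring $R=k\llbracket x_0,\dots,x_d\rrbracket/\sigma$, where $\sigma\neq0$ has order at least two. Its \textbf{Tjurina ideal} $\ft(\sigma)$ is generated by $\sigma$ and its partial derivatives. The quotient by $\ft(\sigma)$ is the \textbf{Tjurina algebra}, and its dimension $\tau$ is the \textbf{Tjurina number}. All our singularities are isolated, so $\tau$ is finite. The \textbf{Loewy length} of an Artinian local ring is the least $\ell$ with $\m^\ell=0$, and that of the zero ring is $0$.

\subsection{Structure of the paper}
Section 2 proves the determinacy theorem for periodic dgas. In Section 3 we bound the lag of an arbitrary derived quotient of a hypersurface and deduce the first part of Theorem A. Section 4 does the same for flops and Theorem B. Section 5 contains the examples that show optimality.

\section{Determinacy of periodic dgas}
In this section we show that a vanishing condition on Hochschild cohomology forces a periodic dga to be determined by one of its truncations. No geometry is involved.

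\subsection{Periodic dgas and lag}
\begin{defn}
A dga $Q$ is \textbf{periodic} if $Q=E^{\leq0}$, where $E$ is a dga with finite-dimensional cohomology groups that contains a central invertible cocycle $\eta$ of degree $-2$.
\end{defn}
For $a\leq 0$, multiplication by $\eta^j$ is then an isomorphism of bimodules $Q^{\leq a}[2j]\to Q^{\leq a-2j}$. In particular $J^jQ=Q/\eta^j$. The algebra $H(Q)$ is generated in degrees $0$, $-1$ and $-2$, and $H^{-2}(Q)$ is free over $H^0(Q)$ on $\eta$.

\begin{defn}
Let $L\geq0$. Say that $Q$ has \textbf{lag at most $L$} if the natural map
$$HH^i(Q,Q^{\leq a-L})\longrightarrow HH^i(Q,Q^{\leq a})$$
is zero for all $i\geq2$ and all $a\leq-2$.
\end{defn}
This property depends only on the quasi-isomorphism class of $Q$.

\begin{thm}\label{det}
Let $Q$ and $Q'$ be periodic dgas with $Q_{(n)}\simeq Q'_{(n)}$, and suppose that $Q$ has lag at most $L$. Assume one of the following:
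\begin{enumerate}
\item $n\geq L+2$, and $Q'$ also has lag at most $L$.
\item $n\geq L+3$.
\end{enumerate}
Then $Q\simeq Q'$.
\end{thm}

\subsection{Postnikov invariants}
Let $H$ be a minimal $A_\infty$ model of a periodic dga $Q$. We do not require $A_\infty$ morphisms to be strictly unital; by \cite[\S3.2]{lefevre} this does not affect quasi-isomorphism classes of dgas.

The operations of $H$ and the components of $A_\infty$ morphisms have nonpositive degree. So each $H^{\leq a}$ is an ideal, and a quasi-isomorphism $H\to Q$ sends a tensor with a factor in $H^{\leq a}$ into $Q^{\leq a}$. Hence $H/H^{\leq -n}$ is a minimal model of $Q_{(n)}$. Moreover the bimodules $H^{\leq a}$ and $H^{[a',a]}$ correspond to $Q^{\leq a}$ and $Q^{[a',a]}$, compatibly with the maps between them.

Fix $n\geq2$ and write $n=2j+\epsilon$ with $\epsilon\in\{0,1\}$. Put $T=H/H^{\leq-n}$ and $\Lambda=T^0$. The following objects depend only on the finite-dimensional $A_\infty$-algebra $T$.
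\begin{itemize}
\item The $\Lambda$-bimodule $B$, which is $T^{-\epsilon}$ placed in degree $-n$. We view it as a $T$-bimodule through $T\to\Lambda$. Let $Z$ be its ring of bimodule endomorphisms.
\item The image $W$ of the map $HH^2(T,T^{\leq-\epsilon}[2j])\to HH^2(T,B)$ induced by projection to the top degree. It is finite-dimensional.
\item For $r\in\{2,3\}$, the group $G_r$ of $A_\infty$ automorphisms $g$ of $T$ such that all components of $g-\id$ take values in $T^{\leq-r}$.
\end{itemize}
An automorphism of $T$ has no components of arity greater than $n$. So $G_r$ is a linear algebraic group, and it is smooth because $k$ has characteristic zero. Its Lie algebra $\fg_r$ is the space of cocycles in $C^1(T,T^{\leq-r})$.

The group $G_r$ acts on $HH^2(T,B)$ on the right by precomposition, and this commutes with the left action of $Z$. Each $g\in G_r$ induces a bimodule isomorphism $T^{\leq-\epsilon}\to g^*T^{\leq-\epsilon}$ that is the identity in the top degree. Hence $W$ is stable under $G_r$.

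A cocycle $w\in C^2(T,B)$ defines a square-zero extension $T_w=T\oplus B$, which is again a minimal $A_\infty$-algebra. Its isomorphism class depends only on the class of $w$. It does not change if we replace $w$ by $zwg$ with $z\in Z^\times$ and $g\in G_r$.

\begin{lem}\label{kinv}
Put $\tilde B=H^{[-n-2j+1,-n]}$. Then $\tilde B$ is a $T$-bimodule isomorphic to $T^{\leq-\epsilon}[2j]$. Under the induced identification $H^{-n}\cong B$ we have $H/H^{\leq-n-1}=T_\kappa$ with $\kappa\in W$.
\end{lem}
\begin{proof}
Since $2j\leq n$, the ideal $\tilde B$ of $H/H^{\leq-n-2j}$ has square zero, and the quotient by it is $T$. So $\tilde B$ is a $T$-bimodule, and the extension is given by a cocycle in $C^2(T,\tilde B)$. The top component of this cocycle is $\kappa$.

Multiplication by $\eta^j$ is an isomorphism of $Q_{(n)}$-bimodules
$$Q^{[-n+1,-\epsilon]}[2j]\longrightarrow Q^{[-n-2j+1,-n]}.$$
After restriction along $T\to Q_{(n)}$, the two sides have minimal models $T^{\leq-\epsilon}[2j]$ and $\tilde B$. These are therefore isomorphic, and it follows that $\kappa\in W$.
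\end{proof}

\begin{lem}\label{tangent}
Suppose that $Q$ has lag at most $L$ and that $n\geq L+r$. Then $W\subseteq\kappa\fg_r+Z\kappa$.
\end{lem}
\begin{proof}
Let $w$ be a cocycle whose class lies in $W$, and pull it back along $H\to T$. By \ref{kinv} its class lifts to $HH^2(H,\tilde B)$. So the obstruction to lifting it to $HH^2(H,H^{\leq-n})$ lies in the image of
$$HH^3(H,H^{\leq-n-2j})\longrightarrow HH^3(H,H^{\leq-n-1}).$$
This map is zero, because $2j-1\geq n-2\geq L$. Hence the class lifts. The lift dies in $HH^2(H,H^{\leq-r})$, because $n-r\geq L$. Therefore $w$ is the coboundary of some $\xi\in C^1(H,H^{[-n,-r]})$.

For degree reasons $\xi$ vanishes on tensors with a factor in $H^{\leq-n-1}$. So it is a cochain on $T_\kappa$, and $[m,\xi]=w$ where $m$ denotes the operations of $T_\kappa$. On tensors with a factor in $B$ only the linear component of $\xi$ can be nonzero, and it restricts to a linear map $z:B\to B$. On tensors from $T$ write $\xi=\bar\xi+\gamma$, where $\bar\xi$ has values in $T$ and $\gamma$ has values in $B$.

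We now read off the components of $[m,\xi]=w$. The component with values in $T$ says that $\bar\xi\in\fg_r$. The component with an input from $B$ says that $z\in Z$, since the linear part of $\xi$ vanishes on $\Lambda$. The remaining component says that $w=\kappa\bar\xi-z\kappa\pm d\gamma$.
\end{proof}

\subsection{Orbits}
\begin{prop}\label{step}
Under the hypotheses of \ref{det} we have $Q_{(n+1)}\simeq Q'_{(n+1)}$.
\end{prop}
\begin{proof}
Identify the minimal models of $Q_{(n)}$ and $Q'_{(n)}$ with the same $T$. By \ref{kinv}, the next truncations have models $T_\kappa$ and $T_{\kappa'}$ with $\kappa,\kappa'\in W$.

Assume (1). The set $Z_\kappa=\{z\in Z: z\kappa\in W\}$ is a vector space containing $1$. Consider the morphism of smooth varieties
$$(Z_\kappa\cap Z^\times)\times G_2\longrightarrow W,\qquad (z,g)\mapsto z\kappa g.$$
Its differential at the identity has image $Z_\kappa\kappa+\kappa\fg_2$. Since $\kappa\fg_2\subseteq W$, this is all of $W$ by \ref{tangent}. So $T_w\cong T_\kappa$ for all $w$ in a nonempty open subset of $W$. The same holds for $\kappa'$, and the two open subsets meet.

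Assume (2), so that $n\geq3$. The linear part of any $g\in G_3$ is an algebra automorphism of $T$ that fixes the generators, so it is the identity. Hence $G_3$ is unipotent. Let $\eta\in T^{-2}$ be the class coming from $Q$, and define
$$\pi:HH^2(T,B)\longrightarrow\Hom_k(T^{-n+2},B),\qquad \pi(w)=w_2(\eta,-).$$
Cochains in $C^1(T,B)$ and $C^2(T,B)$ have no components of arity $0$ or $1$, for degree reasons. It follows that $\pi$ is well defined and $G_3$-invariant. It is also $Z$-linear. The map $\pi(\kappa)$ is multiplication by $\eta$ in $H(Q)$, so it is bijective. The map $\pi(\kappa')$ is bijective too: both $\eta$ and the periodicity element of $Q'$ freely generate $T^{-2}$ over $\Lambda$, so they differ by a unit.

Put $W_0=W\cap\ker\pi$, which contains $\kappa\fg_3$. If $\kappa\xi+z\kappa$ lies in $W_0$ then $z\pi(\kappa)=0$, and so $z=0$. Thus $W_0=\kappa\fg_3$ by \ref{tangent}. Now write $\kappa'=\kappa\xi+z\kappa$ with $\xi\in\fg_3$. Then $\pi(\kappa')=z\pi(\kappa)$, so $z$ is invertible. Moreover $z\kappa\in W$ and $\kappa'\in z\kappa+W_0$.

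The orbit $z\kappa G_3$ is contained in the affine space $z\kappa+W_0$, and its dimension is $\dim z\kappa\fg_3=\dim W_0$. Orbits of unipotent groups on affine varieties are closed \cite[4.10]{borel}. So the orbit is the whole affine space, and in particular it contains $\kappa'$.
\end{proof}

\begin{proof}[Proof of \ref{det}]
After one application of \ref{step} we are in case (2). By induction, $Q_{(n)}\simeq Q'_{(n)}$ for every $n$. Let $I_n$ be the set of isomorphisms $H/H^{\leq-n}\to H'/H'^{\leq-n}$ between the minimal models. It is a torsor under the algebraic group of automorphisms of $H/H^{\leq-n}$. For $n'\geq n$, the image of the truncation map $I_{n'}\to I_n$ is a coset of a closed subgroup. These images therefore stabilise as $n'$ grows, and so $\varprojlim I_n$ is nonempty. An element of the limit is an isomorphism $H\to H'$.
\end{proof}

\section{Derived quotients of hypersurfaces}
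We now bound the lag of $Q(M)$ in terms of the singularity alone. The main estimate is \ref{estimate}, and Theorem A is deduced from it in \ref{main}.

\subsection{Matrix factorisations}
We recall the two results of Booth that we need.
\begin{thm}[\cite{booth21}, Introduction]\label{booth}
Let $M$ be an MCM module over an isolated hypersurface singularity $R$.
\begin{enumerate}
\item $Q(M)$ is quasi-isomorphic to the truncation to nonpositive degrees of the endomorphism dga of $M$ in the dg singularity category of $R$.
\item Let $M'$ be an MCM module over an isolated hypersurface singularity $R'$ of the same dimension. If $M$ and $M'$ are indecomposable and non-projective, and $Q(M)\simeq Q(M')$, then $R\cong R'$.
\end{enumerate}
\end{thm}
The dg singularity category is quasi-equivalent to the $2$-periodic dg category of matrix factorisations \cite{brtv}. Hence $Q(M)$ has a periodic model.

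\begin{lem}\label{corner}
Let $M$ and $M'$ be non-projective, and suppose that $Q(M)_{(n)}\simeq Q(M')_{(n)}$ for some $n\geq1$. Then there are indecomposable non-projective summands $M_1$ of $M$ and $M_1'$ of $M'$ with $Q(M_1)_{(n)}\simeq Q(M_1')_{(n)}$. The same holds without truncation.
\end{lem}
\begin{proof}
Indecomposable non-projective summands $M_1$ of $M$ correspond to primitive idempotents of $H^0Q(M)$, up to conjugacy. So they correspond to indecomposable summands of the free $Q(M)_{(n)}$-module of rank one. The derived endomorphism dga of such a summand is $Q(M_1)_{(n)}$. This description is invariant under quasi-isomorphism.
\end{proof}

By the splitting lemma \cite[\S I.2.4]{gls}, the equation of $R$ can be written as $\sigma(x_1,\dots,x_c)$ plus a sum of squares of further variables, where $\sigma$ has order at least three. The number $c$ is the \textbf{corank}. The Tjurina and Milnor algebras of $R$ are those of $\sigma$. From now on we use the notation
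$$P=k\llbracket x_1,\dots,x_c\rrbracket,\qquad K=k[\eta^{\pm1}],\qquad\beta=\eta^{-1},$$
and $\m$ is the maximal ideal of $P$.

\begin{lem}\label{model}
Suppose that $c\geq1$ and that $M$ is not projective. Then $Q(M)\simeq E^{\leq0}$ for a dga
$$E=(E_0\otimes P,\ [D,-]),\qquad D\in E_0^1\otimes\m,\quad D^2=\beta\sigma.$$
Here $E_0$ is either $\End_K(K^r\oplus K^r[1])$, or $M_r(k[\gamma^{\pm1}])$ with $\gamma$ of degree one and $\gamma^2=\beta$.
\end{lem}
\begin{proof}
Kn\"orrer periodicity \cite{knorrer} is a dg quasi-equivalence \cite[\S5]{dyck}. So we may assume that the equation of $R$ is $\sigma$ or $\sigma-z^2$, and that $M$ has no free summands. In the first case, take the endomorphism dga of a reduced matrix factorisation of $M$.

In the second case $M$ is free over $P$, and $z$ acts by a matrix $\varphi$ with $\varphi^2=\sigma$. The factorisation $(\varphi-z,\varphi+z)$ represents $M$ and is reduced \cite[Chapter 12]{yoshino}, so $\varphi$ has entries in $\m$. The algebra $\End_K(K\oplus K[1])$ is generated over $K$ by anticommuting elements $\gamma,\gamma'$ of degree one with $\gamma^2=\beta$ and $\gamma'^2=-\beta$. In these terms the differential of the factorisation is $\varphi\gamma+z\gamma'$. Its endomorphism dga contains $E=M_r(k[\gamma^{\pm1}])\otimes P$, with $D=\varphi\gamma$, as a sub-dga. It is obtained from $E$ by adjoining $z$ and $\gamma'$, with $d\gamma'=-2\beta z$. So the inclusion of $E$ is a quasi-isomorphism.
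\end{proof}

We fix such a model and put $Q=E^{\leq0}$.

\begin{lem}\label{split}
Let $\fa\subseteq\ft(\sigma)$ be generated by a regular sequence. Then the map $E\to E\otimes_PP/\fa$ has a retraction in the derived category of $Q$-bimodules.
\end{lem}
\begin{proof}
Let $\delta$ be a degree zero derivation of the graded algebra $E$. Then $[\delta,d]=[\delta(D),-]$ and $d(\delta(D))=\delta(D^2)$. So, for a suitable choice of sign, the Hochschild cochain $\delta\pm\delta(D)$ has coboundary $\pm\delta(\beta\sigma)$. Apply this to $\delta=\partial/\partial x_i$ and to the Euler derivation $\delta(u)=|u|u$. We find that $\beta\,\partial_i\sigma$ and $2\beta\sigma$ vanish in $HH^2(E)$.

Hence every element of $\ft(\sigma)$ acts as zero on $E$ in the derived category of bimodules. It follows by induction that the Koszul complex of $E$ on the generators of $\fa$ is a sum of shifts of $E$, with the canonical map from $E$ split. This Koszul complex is quasi-isomorphic to $E\otimes_PP/\fa$.
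\end{proof}

\subsection{Bounding the lag}
\begin{defn}
An ideal $I=(g_1,\dots,g_p)\subseteq\m$ is \textbf{adapted} to $D$ if there is an element $\mathbf D(u,x)\in E_0^1\otimes k\llbracket u_1,\dots,u_p,x\rrbracket$ and a power series $s(u,x)$ such that
$$\mathbf D(0,x)=0,\qquad \mathbf D(g(x),x)=D,\qquad \mathbf D(u,x)^2=\beta s(u,x).$$
\end{defn}
In this case $D\in E_0^1\otimes I$ and $\sigma\in I$. The ideal $\m$ is always adapted, via $\mathbf D(u,x)=D(u)$.

\begin{prop}\label{estimate}
Let $\fa\subseteq\ft(\sigma)$ be generated by a regular sequence of length $c$, and let $I$ be an adapted ideal with $I^\ell\subseteq\fa$.
\begin{enumerate}
\item $Q$ has lag at most $2\ell+c-1$.
\item Suppose that $I=\m$. Suppose also that there is a graded $E_0$-module $V$ and an element $v\in V^0$ such that the map $E\to V$, $u\mapsto u(0)v$, is a quasi-isomorphism. Then $Q$ has lag at most $2\ell-1$.
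\end{enumerate}
\end{prop}

The idea is to factor the inclusion of one truncation of $Q$ into another through a family of perfect modules over a Rees algebra of $P/\fa$. We first set up this family.

Put $\Gamma=P/\fa$. Write $y_i\in\Gamma$ for the image of $x_i$, and put $\Gamma_i=I^i\Gamma/I^{i+1}\Gamma$. Define
$$\tG=\sum_{i\geq0}\beta^iI^i\Gamma[\eta]\ \subseteq\ K\otimes\Gamma,\qquad F^i\tG=\tG\cap(K\otimes I^i\Gamma).$$
Then $F^\ell\tG=0$, and $\gr^i\tG=\beta^i\Gamma_i[\eta]$. In particular $\tG$ vanishes in degrees above $2\ell-2$.

A \textbf{curved module} is a bounded above graded left $Q\otimes\tG$-module $N$, free over $\tG$, with a $\tG$-linear map $d$ of degree one that satisfies the Leibniz rule over $Q$ and has $d^2=\beta\sigma(y)$. Filter it by $F^iN=F^i\tG\cdot N$. Since $\beta\sigma(y)\in F^1\tG$, the graded pieces $\gr^iN$ are dg modules over
$$Q^\sharp=Q\otimes\Gamma_0[\eta].$$
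This dga lies in nonpositive degrees, and it contains two copies of $\eta$.

For curved modules $N$ and $N'$, the space $\Hom_{\tG}(N,N')$ is a dg $Q$-bimodule. Put
$$\langle N,N'\rangle=C^*(Q,\Hom_{\tG}(N,N')).$$
The cup product makes these the morphism complexes of a dg category. The module $\gr^0N$ is bounded above and graded free over $\Gamma_0[\eta]$, hence semifree over it. So filtering $N'$ gives a finite filtration of $\langle N,N'\rangle$ whose graded pieces compute
\begin{equation}\label{pieces}
\RHom_{Q^\sharp}(\gr^0N,\gr^iN'),\qquad 0\leq i<\ell.
\end{equation}

Let $V$ be a nonzero finitely generated graded $E_0$-module. The algebra $E$ acts on $V\otimes\Gamma$ through $x\mapsto y$. For $b\in\mathbb Z$ put
$$N_b=V^{\leq b}\otimes_{k[\eta]}\tG\ \subseteq\ V\otimes\Gamma.$$
This subspace is stable under $Q$. It is also stable under $D(y)$, which lies in $\eta E_0^1\otimes\beta I\Gamma$. With differential $D(y)$ it is a curved module. It has a $\tG$-basis in degrees $b$ and $b-1$, and it vanishes in degrees above $b+2\ell-2$. Its graded pieces are $\gr^iN_b=(V^{\leq b}\otimes\Gamma_i)[-2i]$, with zero differential.

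\begin{lem}\label{sandwich}
Let $\nu\geq0$ and put $L=2\ell+\nu-1$. Suppose that the restriction map $H^i\langle N_0,N_b\rangle\to H^i\langle N_{-\nu},N_b\rangle$ is zero whenever $i>b+L+2$. Then $Q$ has lag at most $L$.
\end{lem}
\begin{proof}
Let $a\leq-2$ and put $b=a-L$. The algebra $E_0\otimes_KE_0^{\op}$ is graded semisimple, so the inclusion $E_0\to\End_K(V)$ has a retraction of graded $E_0$-bimodules. After tensoring with $\Gamma$ this retraction commutes with $[D(y),-]$. We obtain maps in the derived category of $Q$-bimodules
$$Q^{\leq b}\to\Hom_{\tG}(N_0,N_b)\to\Hom_{\tG}(N_{-\nu},N_b)\to\End_K(V)\otimes\Gamma\to E\otimes_P\Gamma\to E.$$
The first is the action, the second is restriction, the third inverts $\eta$, and the last is given by \ref{split}. The composite is the inclusion.

The third term vanishes in degrees above $(b+2\ell-2)+(\nu+1)=a$. So its map to $E$ factors through $Q^{\leq a}$. Maps from $Q^{\leq b}$ to $Q^{\leq a}$ are determined by their composites to $E$. Hence the inclusion $Q^{\leq b}\to Q^{\leq a}$ factors through the restriction map. Finally, if $i\geq2$ then $i>a+2=b+L+2$, so the restriction map is zero on $HH^i(Q,-)$.
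\end{proof}

\begin{lem}\label{perfect}
Take $V=E_0$. There is a curved module $\cP$ and a strict morphism $\rho:\cP\to N_0$ such that:
\begin{enumerate}
\item $\gr^0\cP$ is quasi-isomorphic to a finite semifree $Q^\sharp$-module with generators in degrees $\geq-c-3$.
\item Each $\gr^i\,\mathrm{cone}(\rho)$ has cohomology only in degrees $>-c$.
\end{enumerate}
\end{lem}
\begin{proof}
The $k[\eta]$-module $Q$ is bounded above and torsion-free, hence free. So $Q\otimes_{k[\eta]}\tG$ is free over $\tG$, and it embeds in $E\otimes\Gamma$. Put $D^\flat=\mathbf D(g(x)-g(y),x)\in E\otimes\Gamma$. Then
$$D^\flat-D\ \in\ E^1\otimes I\Gamma=Q^{-1}\otimes\beta I\Gamma.$$
Therefore the operator
$$\delta(q)=Dq-(-1)^{|q|}qD^\flat=[D,q]-(-1)^{|q|}q(D^\flat-D)$$
preserves $Q\otimes_{k[\eta]}\tG$. Its square is multiplication by $\beta\sigma(y)-\beta h$, where
$$h=\sigma(y)-\sigma(x)+s(g(x)-g(y),x).$$
As an element of $k\llbracket x,y\rrbracket$, the series $h$ vanishes at $x=y$ and lies in the ideal generated by the $g_i(y)$. Expanding in powers of $x-y$, we can write $h=\sum_i(x_i-y_i)h_i$ with each $h_i$ in that ideal.

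Let $\zeta_1,\dots,\zeta_c$ be exterior variables of degree $-1$, and define
$$\cP=Q\otimes_{k[\eta]}\tG\otimes\textstyle\bigwedge(\zeta_1,\dots,\zeta_c),\qquad d=\delta+\sum_i\Big((x_i-y_i)\dfrac{\partial}{\partial\zeta_i}+\beta h_i\zeta_i\Big).$$
Then $d^2=\beta\sigma(y)$, so $\cP$ is a curved module. Define $\rho$ by $\zeta_i\mapsto0$ and $x\mapsto y$. It commutes with the differentials because $D^\flat$ vanishes at $x=y$.

The terms of $d$ that involve $D^\flat-D$ or the $h_i$ raise the filtration. So $\gr^i\cP[2i]$ is the Koszul complex of $Q\otimes\Gamma_i$ on the elements $x_1-y_1,\dots,x_c-y_c$. In particular $\gr^0\cP$ is resolved by the Koszul complex of $Q^\sharp$ on these elements and on $\eta\otimes1-1\otimes\eta$. The last Koszul generator has degree $-3$, which gives (1).

The same description identifies $\gr^i\rho$, up to the shift by $2i$, with the natural map
$$Q\lot_P\Gamma_i\longrightarrow(E\otimes_P\Gamma_i)^{\leq0}.$$
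The cone of $Q\lot_P\Gamma_i\to E\otimes_P\Gamma_i$ is $(E/Q)\lot_P\Gamma_i$. Since $E/Q$ has cohomology in positive degrees and $P$ has global dimension $c$, this cone has cohomology only in degrees $\geq1-c$. So the displayed map is bijective on cohomology in degrees $\leq-c$ and injective in degree $1-c$. This gives (2).
\end{proof}

\begin{proof}[Proof of \ref{estimate}]
For (1), take $V=E_0$ and $\nu=c$. The module $\gr^0N_{-c}$ lies in degrees $\leq-c$. By \eqref{pieces} and \ref{perfect}(2), we have $H^0\langle N_{-c},\mathrm{cone}(\rho)\rangle=0$. So the inclusion $N_{-c}\to N_0$ factors through $\rho$ up to homotopy. Hence the restriction map of \ref{sandwich} factors through $H^i\langle\cP,N_b\rangle$. By \eqref{pieces} and \ref{perfect}(1), this group vanishes for
$$i>(b+2\ell-2)+(c+3)=b+L+2.$$

For (2), take the given $V$ and $\nu=0$. Now $\gr^0N_0=V^{\leq0}$ is quasi-isomorphic to the Koszul complex of $Q^\sharp$ on $\eta\otimes1-1\otimes\eta$. So $H^i\langle N_0,N_b\rangle$ itself vanishes for $i>(b+2\ell-2)+3=b+L+2$. In both cases we conclude by \ref{sandwich}.
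\end{proof}

\begin{cor}\label{milnor}
Let $R$ have corank $c\geq1$, let $M$ be a non-projective MCM $R$-module, and let $\ell$ be the Loewy length of the Milnor algebra of $R$. Any periodic dga $Q'$ with $Q'_{(2\ell+c+2)}\simeq Q(M)_{(2\ell+c+2)}$ is quasi-isomorphic to $Q(M)$.
\end{cor}
\begin{proof}
Apply \ref{estimate}(1) with $I=\m$ and $\fa$ the Jacobian ideal, and then \ref{det}(2).
\end{proof}
For example, if $\sigma$ is homogeneous of degree $d$ then $\ell=c(d-2)+1$, whereas $\tau=(d-1)^c$.

\subsection{A recovery theorem}
It remains to compare $\ell$ with the Tjurina number.
\begin{lem}\label{loewy}
Suppose that $c\geq2$. Then there is an ideal $\fa\subseteq\ft(\sigma)$, generated by a regular sequence of length $c$, and an integer $\ell$ with $\m^\ell\subseteq\fa$ and $2\ell+c\leq2\tau$.
\end{lem}
\begin{proof}
Let $U$ be the space of quadrics spanned by the partial derivatives of the cubic part $\sigma_3$ of $\sigma$. Suppose first that $c=\dim U=2$. Then $\sigma_3$ is not a cube, so $\sigma$ is of type $D$ \cite[\S I.2.4]{gls}. Hence $\ft(\sigma)$ is the Jacobian ideal, and we take it as $\fa$. The quotient has dimension $\tau$ and embedding dimension two, so $\ell=\tau-1$ works.

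In the other cases we use initial ideals. The initial monomial of a power series is the largest of its monomials of lowest degree, in the reverse lexicographic order with $x_1>\dots>x_c$. Call a monomial standard if it is not the initial monomial of an element of $\ft(\sigma)$. There are $\tau$ standard monomials.

Let $x_i^{a_i}$ be the least non-standard power of $x_i$, and choose $f_i\in\ft(\sigma)$ with this initial monomial. Put $\fa=(f_1,\dots,f_c)$ and $\ell=1+\sum_i(a_i-1)$. Every monomial of degree $\ell$ is divisible by some $x_i^{a_i}$. So $\m^\ell\subseteq\fa$, and the $f_i$ form a regular sequence. Exactly $\ell$ standard monomials are powers of a single variable, counting $1$. It therefore suffices to find at least $c/2$ standard monomials $x_ix_j$ with $i\neq j$. The non-standard quadratic monomials are the initial monomials of elements of $U$, and there are $\dim U\leq c$ of them.

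If $c\geq4$ we are done, since $\binom c2-c\geq c/2$. If $c\in\{2,3\}$ and $\dim U<c$, choose coordinates so that $x_1^2$ is non-standard whenever $U\neq0$. At least $\binom c2-(c-2)\geq c/2$ of the $x_ix_j$ are then standard.

Finally let $c=\dim U=3$. We claim that some line in $\mathbb P^2$ is contained in no conic of the net $U$. If not, then by counting dimensions every member of the net is singular. By Bertini's theorem a general member is singular only at base points. If the base locus were finite, all members would be singular at one fixed point, and every line would pass through that point. So the base locus contains a line, and $\sigma_3$ is singular along it. Then $\sigma_3=l^2l'$ for linear forms $l,l'$, which contradicts $\dim U=3$.

Take the line of the claim to be $x_3=0$. The initial monomials of $U$ are then $x_1^2$, $x_1x_2$ and $x_2^2$. So $x_1x_3$ and $x_2x_3$ are standard.
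\end{proof}

\begin{prop}\label{lagtau}
Let $M$ be an indecomposable non-projective MCM $R$-module. Then $Q(M)$ has lag at most $2\tau-1$.
\end{prop}
\begin{proof}
For $c\geq2$, combine \ref{loewy} with \ref{estimate}(1), taking $I=\m$.

If $c=0$, then by Kn\"orrer periodicity we may take the equation to be $uv$ or $z^2$. The cohomology algebra of $Q(M)$ is then free on one generator, of degree $-2$ or $-1$, and so $Q(M)$ is quasi-isomorphic to this free algebra. Hence $HH^i(Q,Q^{\leq a})=0$ for $i>a+3$, and the lag is zero.

Let $c=1$. We may take $\sigma=x^{\tau+1}$ with $\tau\geq2$, and $\fa=(x^\tau)$. Let $x^a$ be the largest power of $x$ that divides $D$. If $a\geq2$, then $I=(x^a)$ is adapted via $\mathbf D(u,x)=ux^{-a}D$. We may take $\ell=\lceil\tau/a\rceil\leq\tau-1$, and \ref{estimate}(1) bounds the lag by $2\tau-2$.

If $a=1$, the classification of indecomposables in type $A$ \cite[Chapters 5 and 9]{yoshino} shows that $M$ is the residue field up to shift. Explicitly, we may take
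$$D=\begin{pmatrix}0&x\\ \beta x^\tau&0\end{pmatrix}\qquad\text{or}\qquad D=\gamma\begin{pmatrix}0&x\\x^\tau&0\end{pmatrix}.$$
These act on column vectors $V$ with entries in $K$ or $k[\gamma^{\pm1}]$ respectively, graded so that the second basis vector $v$ has degree zero. In the first case $H(E)$ is free over $K$ on $1$ and $\left(\begin{smallmatrix}0&1\\-\beta x^{\tau-1}&0\end{smallmatrix}\right)$. In the second it is free on $1$, $\gamma\left(\begin{smallmatrix}0&1\\-x^{\tau-1}&0\end{smallmatrix}\right)$, $\gamma\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and the product of the last two. In both cases $u\mapsto u(0)v$ carries this basis to a $K$-basis of $V$. So \ref{estimate}(2) applies with $\ell=\tau$.
\end{proof}

\begin{thm}\label{main}
Let $R$ and $R'$ be isolated hypersurface singularities of the same dimension, with non-projective MCM modules $M$ and $M'$. Let $\tau$ be the Tjurina number of $R$. If $J^{\tau+1}Q(M)\simeq J^{\tau+1}Q(M')$, then $R\cong R'$.
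\end{thm}
\begin{proof}
By \ref{corner} we may assume that $M$ and $M'$ are indecomposable. By \ref{lagtau}, we can apply \ref{det}(2) with $L=2\tau-1$ and $n=2\tau+2$. So $Q(M)\simeq Q(M')$, and we conclude by \ref{booth}(2).
\end{proof}

\section{Threefold flops}
For derived contraction algebras, the Hochschild cohomology that enters the definition of lag is concentrated at the singular points of the flopping threefold. We prove this in \ref{local}, and then estimate the lag using Eisenbud operators.

\subsection{Localising Hochschild cohomology}
\begin{setup}\label{flopsetup}
Let $R$ be a complete local isolated compound Du Val singularity. Let $X\to\spec R$ be a flopping contraction: a crepant projective birational morphism whose exceptional locus is a curve $C=\bigcup C_i$, where $X$ has Gorenstein terminal singularities. These are isolated hypersurface singularities, and they lie on $C$. Let $\cT=\cO_X\oplus\mathcal N$ be the tilting bundle of \cite{vdb}. Then $M=H^0(\mathcal N)$ is MCM, and $A=\End_X(\cT)=\End_R(R\oplus M)$. Put $Q_X=Q(M)$.
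\end{setup}
Under the equivalence defined by $\cT$, the simple $A/AeA$-modules correspond to the objects $\cO_{C_i}(-1)[1]$. Under the one defined by $\cT^\vee$, the simple modules of the opposite algebra correspond to the sheaves $\cO_{C_i}(-1)$ \cite[\S3.5]{vdb}.

We write $R^e=R\hot R$ and $A^e=A\hot A^{\op}$ for the completed enveloping algebras. For a singular point $p\in X$, let $\cO_p$ be the completed local ring. Put $\cO_p^e=\cO_p\hot\cO_p$ and $F_p=\cO_p^e\lot_{R^e}R$.

\begin{lem}\label{local}
Put $Q=Q_X$. For $a\leq-2$ and $i\geq2$ there are isomorphisms
$$HH^i(Q,Q^{\leq a})\cong\bigoplus_{p\in\mathrm{Sing}X}\Ext^{i+1}_{\cO_p^e}(\cO_p,F_p^{\leq a}),$$
compatible with change of $a$. Moreover $H^a(F_p)\cong H^{a-2}(F_p)$ for $a\leq-2$.
\end{lem}
\begin{proof}
Let $Y=X\times_R\spec(R^e)\times_RX$, with diagonal $\Delta$. It is the fibre product over $R^e$ of two flat base changes of $X$, which are Tor-independent. By the K\"unneth formula, $\cT\boxtimes\cT^\vee$ is a tilting bundle on $Y$, and it gives an equivalence between $D^-(\mathrm{coh}\,Y)$ and $D^-(\mathrm{mod}\,A^e)$.

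Under this equivalence $\cO_\Delta$ corresponds to $A$, and $\cO_Y$ corresponds to $Ae\hot eA$. Hence $\cF=\cO_Y\lot_{R^e}R$ corresponds to $Ae\lot_ReA$. The simple $A/AeA$-bimodules correspond to the objects $\cO_{C_i}(-1)\boxtimes\cO_{C_j}(-1)[1]$. So every finite-dimensional $A/AeA$-bimodule corresponds to a sheaf supported on $C\times C$, placed in degree $-1$.

As an $A$-bimodule, $Q$ is the cone of $Ae\lot_ReA\to A$ \cite[\S4.2]{booth18}. So it corresponds to the cone $\mathcal Q$ of a map $\cF\to\cO_\Delta$. Its cohomology groups are finite-dimensional $A/AeA$-bimodules, and therefore $Q^{\leq a}$ corresponds to $\mathcal Q^{\leq a-1}$. For $a\leq-2$ this is $\cF^{\leq a}[1]$. The completed stalk of $\cF$ at $(p,p)$ is $F_p$, so the periodicity of $H(Q)$ gives the last assertion.

Consider a bounded piece $B=Q^{[a',a]}$, corresponding to $\mathcal K[1]$ with $\mathcal K=\cF^{[a',a]}$. We have $HH^*(Q,B)\cong HH^*(A,B)$ by \cite[6.2]{bcl}. The natural map $\Ext^*_{A^e}(A,B)\to HH^*(A,B)$ is an isomorphism. Indeed, it is enough to check this for a simple bimodule $\Hom_k(S,S')$, where both sides are $\Ext^*_A(S,S')$. Thus
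$$HH^i(Q,B)\cong\Ext_Y^{i+1}(\cO_\Delta,\mathcal K).$$

The sheaves $\mathcal Ext^s(\cO_\Delta,\mathcal K)$ are coherent and supported on the diagonal copy of $C$. Over the smooth locus of $X$ the diagonal has projective dimension three, and $\mathcal K$ lies in degrees $\leq-2$. So for $s\geq2$ these sheaves have finite length and are supported at the singular points. The local-to-global spectral sequence involves only $H^0$ and $H^1$, and for $i\geq2$ it gives
$$HH^i(Q,B)\cong\bigoplus_p\Ext^{i+1}_{\cO_p^e}(\cO_p,F_p^{[a',a]}).$$
Now let $a'\to-\infty$. The groups on both sides are finite-dimensional for $i\geq1$, so there are no $\varprojlim^1$ terms, and the lemma follows.
\end{proof}

\subsection{The lag of a flop}
Fix a singular point $p$, and write $\cO=\cO_p=S/s$ with $S=k\llbracket z_1,\dots,z_4\rrbracket$. Then $\cO^e=(S\hot\cO)/s$. Given a bounded above complex $G$ of finite free $\cO^e$-modules, lift its differential to $\tilde d$ over $S\hot\cO$ and write $\tilde d^2=s\tilde\chi$. The reduction of $\tilde\chi$ is the \textbf{Eisenbud operator} $\chi:G\to G[2]$. It is a natural transformation on $D^-(\mathrm{mod}\,\cO^e)$ \cite[\S1]{eisenbud}.

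\begin{lem}\label{eis}
Let $G\in D^-(\mathrm{mod}\,\cO^e)$.
\begin{enumerate}
\item We have $h\chi=0$ on $G$ for every $h\in\ft(s)$.
\item If $G$ lies in degrees $\leq a$, then $\chi:\Ext^i(\cO,G)\to\Ext^{i+2}(\cO,G)$ is injective for $i\geq a+4$.
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating $\tilde d^2=s\tilde\chi$ with respect to $z_i$ shows that $\partial_i\tilde d$ is a nullhomotopy of $(\partial_is)\chi$. This proves (1).

Over $S\hot\cO$ the diagonal $\cO$ has a Koszul resolution of length four. On the associated Shamash resolution over $\cO^e$, the operator $\chi$ is surjective, and its kernel is the reduction of that Koszul complex \cite[\S7]{eisenbud}. So the kernel of the map in (2) is a quotient of $\Ext^{i+1}$ from a complex of free modules in degrees $[-4,0]$ to $G$. This group vanishes for $i+1>a+4$.
\end{proof}

\begin{prop}\label{lagflop}
In Setup \ref{flopsetup}, the dga $Q_X$ has lag at most $2t(X)$.
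\end{prop}
\begin{proof}
Put $t=t(X)$ and fix a singular point $p$ as above. Write $G_a=F_p^{\leq a}$, and let $\iota:G_{a-2}\to G_a$ be the natural map. By \ref{local}, we must show that $\iota^t:G_{a-2t}\to G_a$ is zero on $\Ext^i(\cO,-)$ for $i\geq3$ and $a\leq-2$.

Write $R=S_0/f$ with $S_0$ a power series ring, and lift $R\to\cO$ to a map $S_0\to S$. The image of $f$ is $gs$ for some $g\in S$. If $g$ is a unit, then $F_p\simeq(S\hot S)\lot_{S_0\hot S_0}R$ is bounded. By the periodicity in \ref{local} we then have $G_{-2}=0$, and there is nothing to prove. So assume that $g$ is not a unit. Then $g^t\in\ft(s)$, by the definition of $t$.

The complex $F_p$ is the base change of a free resolution of $R$ over $R^e=(S_0\hot R)/f$. Lift the differential of that resolution to $S_0\hot R$, where its square is $f\tilde\theta$. Base change to $S\hot\cO$ gives a lift of the differential of $F_p$ with square $gs\tilde\theta$. So on $F_p$ we have
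$$\chi=g\theta$$
for some $\theta:F_p\to F_p[2]$. Truncating $\theta$ gives maps $\theta:G_{a-2}\to G_a[2]$. The two maps $\chi\iota$ and $g\theta$ from $G_{a-2}$ to $G_a[2]$ have the same composite to $F_p[2]$. They are therefore equal, since $G_a[2]=(F_p[2])^{\leq a-2}$. Using the naturality of $\chi$ and \ref{eis}(1), we obtain
$$\chi^{t+1}\iota^t=g^t\chi\,\theta^t=0.$$
By \ref{eis}(2), $\chi^{t+1}$ is injective on $\Ext^i(\cO,G_a)$ for $i\geq3$ and $a\leq-2$. Hence $\iota^t$ induces zero.
\end{proof}

\begin{thm}\label{flops}
Let $X\to\spec R$ and $X'\to\spec R'$ be as in Setup \ref{flopsetup}, with $t(X)\leq t$. Suppose either that $t(X')\leq t$ and $J^{t+1}Q_X\simeq J^{t+1}Q_{X'}$, or that $J^{t+2}Q_X\simeq J^{t+2}Q_{X'}$. Then $Q_X\simeq Q_{X'}$ and $R\cong R'$.
\end{thm}
\begin{proof}
By \ref{lagflop} we can apply \ref{det} with $L=2t$. In the first case take $n=2t+2$, and in the second take $n=2t+4$. This gives $Q_X\simeq Q_{X'}$. Then $R\cong R'$ by \ref{corner} and \ref{booth}(2).
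\end{proof}

\begin{rmk}
In Setup \ref{flopsetup} the module $M$ is rigid \cite{august}, so $Q_X$ has no cohomology in odd degrees. Hence $J^jQ_X$ has a minimal $A_\infty$ model on the graded algebra $(A/AeA)[\eta]/\eta^j$. Theorem \ref{flops} thus classifies the base of any Gorenstein terminal flop by an $A_\infty$-algebra of dimension $(t(X)+2)\dim A/AeA$, which has only finitely many nonzero operations.
\end{rmk}

\section{Optimality}
We finish with two families of singularities whose derived quotients agree to high order.

\subsection{Two computations}
For $m\geq1$ and $\delta\in\{0,1\}$, put $h=\delta x^2+y^m$. We work over $k\llbracket y\rrbracket$ if $\delta=0$, and over $k\llbracket x,y\rrbracket$ if $\delta=1$. Let $Q_{\delta,m}$ be the derived quotient attached to the matrix factorisation $(y,h)$ of $yh$. Let $\Lambda_0$ be the exterior algebra on one generator of degree $-1$, and put $\Lambda_1=k[x]/x^2$.

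\begin{lem}\label{trivial}
For $j\leq m$ we have $J^jQ_{\delta,m}\simeq\Lambda_\delta\otimes k[\eta]/\eta^j$.
\end{lem}
\begin{proof}
It is enough to treat $j=m$. The endomorphism dga $E$ of the factorisation is generated, over $K$ and the power series ring, by elements $a,b$ of degree $-1$ with
$$a^2=b^2=0,\qquad ab+ba=\eta,\qquad D=\beta(yb+ha).$$
Put $Q=E^{\leq0}$. Its cohomology is free over $k[\eta]$, with basis $1,\,y^{m-1}a-b$ if $\delta=0$, and with basis $1,\,x$ if $\delta=1$.

Let $\chi$ be a central variable of degree two, and put
$$\Theta=-\chi b+\sum_{i=1}^my^{m-i}\eta^{i-1}\chi^ia\ \in\ Q[\chi].$$
Then $D+\Theta=\beta\big((y-\eta\chi)b+h_\chi a\big)$, where $h_\chi=\delta x^2+\sum_{i=0}^my^{m-i}(\eta\chi)^i$. Squaring gives
$$d\Theta+\Theta^2=\beta(y-\eta\chi)h_\chi-\beta yh=-\delta x^2\chi-\eta^m\chi^{m+1}.$$

Suppose that $\delta=0$. Then $\Theta$ is a Maurer--Cartan element modulo $\eta^m$. The algebra $k[\chi]$ is the graded dual of the bar construction $B\Lambda_0$. So $\Theta$ defines a dga map $\Omega B\Lambda_0\to Q/\eta^m$ from the cobar-bar resolution, sending the generator of $\Lambda_0$ to $\pm(y^{m-1}a-b)$.

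Suppose that $\delta=1$. Adjoin a variable $\omega$ of degree one with $\omega^2=\chi$, which graded-commutes with $Q$. Then $x\omega+\Theta$ is a Maurer--Cartan element modulo $\eta^m$. The free algebra on $\omega$ is the graded dual of $B\Lambda_1$. So we obtain a dga map $\Omega B\Lambda_1\to Q/\eta^m$ sending $x$ to $\pm x$.

In both cases, extend linearly to $\Omega B\Lambda_\delta\otimes k[\eta]/\eta^m\to Q/\eta^m$. This map takes a basis of cohomology to a basis, so it is a quasi-isomorphism.
\end{proof}

\subsection{Sharpness of the bounds}
\begin{prop}\label{sharpA}
Theorem \ref{main} fails with $J^\tau$ in place of $J^{\tau+1}$, for every $\tau\geq1$ and in every even dimension. It fails with $J^{\tau-2}$, for every $\tau\geq3$ and in every odd dimension.
\end{prop}
\begin{proof}
By \ref{trivial} we have $J^mQ_{\delta,m}\simeq J^mQ_{\delta,m+1}$. The singularity $y^{m+1}$ has dimension zero and Tjurina number $m$. The singularity $x^2y+y^{m+1}$ has dimension one and Tjurina number $m+2$. So in each family the members for $m$ and $m+1$ are not isomorphic. Kn\"orrer periodicity raises the dimension by two and changes neither the derived quotient nor the Tjurina number.
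\end{proof}

\begin{prop}\label{sharpB}
For every $t\geq0$, neither jet in Theorem \ref{flops} can be replaced by a lower one.
\end{prop}
\begin{proof}
Put $R_m=k\llbracket u,v,x,y\rrbracket/(uv-y(x^2+y^m))$, and let $X_m$ be the blowup of the ideal $(u,y)$. This is a flopping contraction of one curve. One chart of $X_m$ is smooth, and the other has equation $u'v=x^2+y^m$. So $t(X_m)=m-1$.

The tilting bundle is $\cO\oplus\cO(1)$, and the associated module is the ideal $(u,y)$. Up to shift, it corresponds under Kn\"orrer periodicity to the factorisation $(y,x^2+y^m)$. Hence $Q_{X_m}\simeq Q_{1,m}$. By \ref{trivial}, the flops $X_m$ and $X_{m+1}$ have quasi-isomorphic $m$-jets, although $R_m\not\cong R_{m+1}$.

Taking $m=t+1$ shows that $J^{t+2}$ cannot be replaced by $J^{t+1}$ in the second case of \ref{flops}. For $t\geq1$, taking $m=t$ shows that $J^{t+1}$ cannot be replaced by $J^t$ in the first case. For $t=0$ this is clear, since $J^0=0$.
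\end{proof}

\begin{rmk}
The truncation $Q_{(2\tau+1)}$ lies strictly between $J^\tau Q$ and $J^{\tau+1}Q$ when $Q$ has odd cohomology. We have not decided whether it always recovers $R$. For flops there is no such intermediate truncation, so \ref{flops} is optimal among all Postnikov truncations.
\end{rmk}

\begin{footnotesize}
\begin{thebibliography}{BRTV18}
\bibitem[Aug20]{august} J. August, \emph{On the finiteness of the derived equivalence classes of some stable endomorphism rings}, Math. Z. 296 (2020); arXiv:1801.05687.
\bibitem[BCL18]{bcl} C. Braun, J. Chuang and A. Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. 328 (2018).
\bibitem[BFK12]{bfk} M. Ballard, D. Favero and L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012).
\bibitem[Boo18]{booth18} M. Booth, \emph{Noncommutative deformation theory, the derived quotient, and DG singularity categories}, arXiv:1810.10060.
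\bibitem[Boo21]{booth21} M. Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021); corrected version arXiv:2003.05439.
\bibitem[Bor91]{borel} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.
\bibitem[BRTV18]{brtv} A. Blanc, M. Robalo, B. To\"en and G. Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[DW16]{dw} W. Donovan and M. Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016).
\bibitem[Dyc11]{dyck} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).
\bibitem[Eis80]{eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[GLS07]{gls} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.
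\bibitem[HK24]{hk} Z. Hua and B. Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024); arXiv:1810.00749.
\bibitem[JKM23]{jkm} G. Jasso, B. Keller and F. Muro, \emph{The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence}, arXiv:2301.11593.
\bibitem[KLW24]{klw} J. Karmazyn, E. Lepri and M. Wemyss, preprint, 2024; see \cite[Theorem 1.5]{wemyss} and the references there.
\bibitem[Kn\"o87]{knorrer} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem[Lef03]{lefevre} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
\bibitem[Mat69]{mather} J. Mather, \emph{Stability of $C^\infty$ mappings IV}, Publ. Math. IH\'ES 37 (1969).
\bibitem[To\"e06]{toen} B. To\"en, \emph{Finitude homotopique des dg-alg\`ebres propres et lisses}, arXiv:math/0609762.
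\bibitem[VdB04]{vdb} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\bibitem[Wem26]{wemyss} M. Wemyss, \emph{The taming of 3-fold flops}, arXiv:2610.31079.
\bibitem[Yos90]{yoshino} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Series 146, 1990.
\end{thebibliography}
\end{footnotesize}

\end{document}
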